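\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\proofname}{\textup{\textsc{Proof}}}
\newcommand{\p}{\partial}
\newcommand{\tp}{\tilde\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\Lie}{\mathcal L}
\newcommand{\SU}{\mathrm{SU}}

\title[Local Rigidity of Nearly K\"ahler Manifolds]{Local Rigidity of Nearly K\"ahler Manifolds with a Unit Killing Vector Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a strict nearly K\"ahler $6$--manifold with a unit Killing vector field is locally isomorphic to the homogeneous $S^3\times S^3$. No completeness or compactness is assumed. The main step shows that an almost K\"ahler structure of opposite orientation on an open piece of a positive K\"ahler--Einstein surface is integrable.
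\end{abstract}

\maketitle

\section{Introduction}

An almost Hermitian manifold $(M,g,J)$ is nearly K\"ahler (NK) if $(\nabla_XJ)X=0$ for all $X$, and strict if $\nabla_XJ\ne0$ for $X\neq0$. Since the work of Gray \cite{Gray} and Nagy \cite{Nagy}, dimension $6$ has been central to the theory. There, strict NK metrics are Einstein and their cones have holonomy in $G_2$ \cite{Bar}. The simply connected homogeneous examples are $S^6$, $\mathbb CP^3$, the flag manifold and
$$S^3\times S^3=\SU(2)^3/\Delta\SU(2),$$
see \cite{But}. Compact simply connected inhomogeneous examples were found by Foscolo and Haskins \cite{FH}, and further ones in the recent preprint \cite{Glue}. Local examples are plentiful, even with three commuting Killing vector fields \cite{MN}.

Moroianu, Nagy and Semmelmann \cite{MNS} proved that a \emph{complete} strict NK $6$--manifold with a unit Killing vector field is finitely covered by the homogeneous $S^3\times S^3$. They reduce the problem to a K\"ahler--Einstein surface with an almost K\"ahler structure of opposite orientation. They then integrate over $M$ a formula of Sekigawa type \cite{Sek,ADM}. They also invert the reduction, which gives an Ansatz for local NK metrics. Whether this Ansatz produces any inhomogeneous metric was left open.

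The known local results in dimension $4$ do not decide this question. Those of \cite{Arm,AAD} need additional curvature conditions, and that of Di Scala and Nagy \cite{DN} concerns structures inducing the complex orientation. Moreover, Ricci--flat K\"ahler surfaces can carry non--integrable almost K\"ahler structures of opposite orientation \cite{NP,Arm}.

We show here that completeness is unnecessary. In Sections 2 and 3 we recover the reduction of \cite{MNS} by local arguments. The resulting surface carries two foliations by complex curves, and the metric on the leaves satisfies an equation of Liouville type. In Section 4 we show that this equation has only one solution which is algebraic in holomorphic and antiholomorphic functions. The argument is an algebraic form of the Painlev\'e test \cite{WTC}. In Section 5 we prove that if neither foliation is holomorphic, the Einstein equation forces one of the leaf metrics to be algebraic in this sense. The only candidate has the wrong sign. This leads to a local splitting of the surface (Theorem \ref{split}) and, in Section 6, to our main result. Section 7 extends it to all dimensions.

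\begin{theorem}\label{main}
Let $(M^6,g,J)$ be a strict nearly K\"ahler manifold, not necessarily complete, normalized to scalar curvature $30$. If $g$ has a unit Killing vector field $\xi$, then $(M,g,J)$ is locally isomorphic to the homogeneous nearly K\"ahler $S^3\times S^3$. The local isomorphisms can be chosen to map $\xi$ to a generator of a circle subgroup of one factor of $\SU(2)^3$.
\end{theorem}

\section{Nearly K\"ahler Manifolds and Their Cones}

Let $(M,g,J,\xi)$ be as in Theorem \ref{main}, with $M$ connected. The fundamental form $\omega=g(J\cdot,\cdot)$ is part of an $\SU(3)$--structure $(\omega,\psi^+,\psi^-)$ satisfying
\begin{equation}\label{nk}
d\omega=3\psi^+,\qquad d\psi^-=-2\,\omega\wedge\omega .
\end{equation}
Every unit covector $e^1$ can be completed to an orthonormal coframe in which
\begin{equation}\label{frame}
\omega=e^{12}+e^{34}+e^{56},\qquad
\psi^++i\psi^-=(e^1+ie^2)\wedge(e^3+ie^4)\wedge(e^5+ie^6).
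\end{equation}
The form $\Phi=r^2dr\wedge\omega+r^3\psi^+$ is a parallel $G_2$--structure on the cone $(\mathbb R_+\times M,\,dr^2+r^2g)$, see \cite{Bar}. A Killing vector field need not preserve $J$ in general, so we begin with the following lemma.

\begin{lemma}\label{aut}
The unit Killing vector field $\xi$ preserves $\omega$, $\psi^+$ and $\psi^-$.
\end{lemma}

\begin{proof}
Lift $\xi$ to a Killing field of the cone, where $|\xi|^2=r^2$. Let $P$ be the space of parallel vector fields on the cone. For $W\in P$, the field $\nabla_W\xi=-\Lie_\xi W$ is again parallel. The Hessian of $r^2/2$ is the cone metric, so
$$|W|^2=\tfrac12W(W|\xi|^2)=|\nabla_W\xi|^2 .$$
Thus $\nabla\xi$ is an invertible skew--symmetric endomorphism of $P$, and $\dim P$ is even. If $P$ contained a unit field $W$, the cross product with $W$ would be a complex structure on $P\cap W^\perp$, and $\dim P$ would be odd. Hence $P=0$.

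The form $\Lie_\xi\Phi$ is parallel and lies pointwise in $\mathfrak{so}(7)\cdot\Phi$. It therefore equals $W\lrcorner*\Phi$ for some $W\in P$, and so vanishes. It follows that $\xi$ preserves $\omega$ and $\psi^+$, and hence $\psi^-$.
\end{proof}

\section{The Transversal K\"ahler--Einstein Structure}

Let $\cV$ be the span of $\xi$ and $J\xi$, and let $\cH=\cV^\perp$. Put $\zeta=\xi^\flat$, $\theta=\xi\lrcorner\,\omega$ and $\beta=d\zeta$. Taking $e^1=\zeta$ in \eqref{frame}, we can write
\begin{equation}\label{dec}
\omega=\zeta\wedge\theta+\omega_1,\qquad
\psi^++i\psi^-=(\zeta+i\theta)\wedge(\omega_2+i\omega_3).
\end{equation}
Here the $\omega_j$ are horizontal and $\omega_j\wedge\omega_l=\delta_{jl}\,\nu$, with $\nu=2e^{3456}$.

\begin{lemma}\label{struct}
The form $\beta$ is horizontal. With $\gamma=\beta+3\omega_3$ one has
\begin{gather}
d\theta=-3\omega_2,\qquad d\omega_3=4\,\theta\wedge\omega_1,\qquad d\omega_1=-\theta\wedge\gamma,\label{s1}\\
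\beta\wedge\omega_1=\beta\wedge\omega_2=0,\qquad\beta\wedge\omega_3=\nu,\qquad\beta\wedge\beta=-3\nu.\label{s2}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{aut}, $d\theta=-\xi\lrcorner\,d\omega$ and $d\omega_3=-\xi\lrcorner\,d\psi^-$. This gives the first two equations of \eqref{s1}. The third is then equivalent to $d\omega=3\psi^+$.

The equation for $d\psi^-$ now reads $\beta\wedge\omega_3=\nu$. Contracting it with vectors of $\cV$ shows that $\beta$ is horizontal. The equation $d\psi^+=0$ reads $\beta\wedge\omega_2=0$. Since $\omega_1^2=\omega_2^2$ is closed, we have $\theta\wedge\gamma\wedge\omega_1=0$, that is, $\beta\wedge\omega_1=0$. Differentiating this identity gives $\beta\wedge\gamma=0$, which is the last equation of \eqref{s2}.
\end{proof}

The distribution $\cV$ is the kernel of the closed form $\omega_2$, so it is integrable. Let $N$ be a local space of leaves. The forms
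$$\sigma_1=\tfrac12\big(\omega_2+\tfrac1{\sqrt3}\beta\big),\qquad
\sigma_2=\tfrac12\big(\omega_2-\tfrac1{\sqrt3}\beta\big)$$
are closed and horizontal, so they descend to $N$. By \eqref{s2}, $\sigma_1^2=\sigma_2^2=0$.

\begin{prop}\label{red}
There is a complex structure on $N$ for which $\sigma_1,\sigma_2$ are of type $(1,1)$ and $\sigma_1+\sigma_2$ is a K\"ahler--Einstein form with Einstein constant $6\sqrt3$.
\end{prop}

\begin{proof}
Put $\Psi=\gamma+2\sqrt3\,i\,\omega_1$. Lemma \ref{struct} gives
\begin{equation}\label{Psi}
\Psi^2=\Psi\wedge\sigma_j=0,\qquad\Psi\wedge\bar\Psi=24\nu,\qquad d\Psi=-2\sqrt3\,i\,\theta\wedge\Psi .
\end{equation}
Thus $\Psi$ spans the $(2,0)$--forms of a complex structure on $\cH$, for which the $\sigma_j$ are of type $(1,1)$. By the last equation of \eqref{Psi}, this structure descends to $N$ and is integrable there.

To see that $\omega_2$ is positive, write $\beta=\omega_3+\beta^-$. By \eqref{s2}, $\beta^-$ is anti--self--dual and has square $-4\nu$. The forms
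$$4\omega_3+s\beta^-+i\sqrt{16-4s^2}\,\omega_1,\qquad 0\le s\le1,$$
define a path of complex structures on $\cH$ ending at ours. Along it $\omega_2$ is a non--degenerate $(1,1)$--form. It is positive at $s=0$, because $\omega_3+i\omega_1=(e^3+ie^5)\wedge(e^6+ie^4)$ and $\omega_2=e^{35}+e^{64}$. Hence it is positive at $s=1$.

Finally, pull \eqref{Psi} back by a local section of $M\to N$. As $\Psi$ has constant length, the Ricci form is $d(-2\sqrt3\,\theta)=6\sqrt3\,\omega_2$.
\end{proof}

\section{An Equation of Liouville Type}

This section is purely algebraic. Consider a field of characteristic zero with two commuting derivations $\p,\tp$. Put $A=\ker\tp$ and $\tilde A=\ker\p$, and let $L$ be the subfield generated by $A$ and $\tilde A$. Suppose that $\tau\in A$ and $\tilde\tau\in\tilde A$ satisfy $\p\tau=\tp\tilde\tau=1$, and put $U=\tau+\tilde\tau$.

\begin{prop}\label{liou}
If $y\ne0$ is algebraic over $L$ and
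\begin{equation}\label{le}
\p\big(\tp y/y\big)=Uy,
\end{equation}
then $y=3U^{-3}$.
\end{prop}

\begin{proof}
Both derivations preserve $L$. They extend uniquely to an algebraic closure $\Lambda$ of $L$ containing $y$, and the extensions commute. Put $q=\tp y/y$. Since $\p q=Uy\neq0$, the element $q$ is not algebraic over $\tilde A$.

\smallskip
\emph{Step 1: a pole of $q$.} Choose inside $A$ a transcendence basis of $L$ over $\tilde A$. Take a minimal subset $S$ of it such that $q$ is algebraic over $\tilde A(S)$. Pick $x\in S$, and let $(x_i)$ be all the other elements of the basis. Let $k\subset\Lambda$ be the algebraic closure of $\tilde A(x_i)$. Then $\Lambda$ is an algebraic closure of $k(x)$, and $q\notin k$ by the exchange property.

So $q$ is a non--constant function on an algebraic curve over $k$, and it has a pole. By the Newton--Puiseux theorem there is a $k$--embedding
$$\Lambda\subset\bigcup_{n\geq1}k((t^{1/n})),\qquad t=x-c\ \ (c\in k)\quad\text{or}\quad t=1/x,$$
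such that $v(q)<0$. Here $v$ denotes the order in $t$, which takes rational values.

\smallskip
\emph{Step 2: both derivations are transversal to the pole.} We claim that, for $\Delta=\p$ and $\Delta=\tp$, one has $\Delta k\subset k[[t]]$ and $\Delta t$ is a unit of $k[[t]]$. Note first that as soon as $\Delta k\subset k[[t]]$ and $\Delta t\in k[[t]]$, we have on $\Lambda$
\begin{equation}\label{term}
\Delta\sum u_mt^m=\sum(\Delta u_m)\,t^m+\sum m\,u_mt^{m-1}\Delta t .
\end{equation}
Indeed, both sides are derivations and they agree on $k(x)$.

The derivation $\tp$ preserves $k$ and kills $x$, so $\tp t\in k$. If $\tp t=0$, then \eqref{term} gives $v(\tp y/y)\ge0$, which is false. This proves the claim for $\tp$, and shows that $t=x-c$.

It follows that $A\subset k[[t]]$. Indeed, suppose that $u\in A$ has a negative or non--integral exponent, and let $m$ be the least one. Then the coefficient of $t^{m-1}$ in $\tp u$ is $m\,u_m\tp t\neq0$, contradicting $\tp u=0$. Hence the ring $R$ generated by $A$ and $\tilde A$ lies in $k[[t]]$.

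Now $\p$ kills $\tilde A$ and maps each $x_i$ into $A$, so it maps $\tilde A(x_i)$ into $k[[t]]$. Differentiating minimal polynomials gives $\p k\subset k[[t]]$, and then $\p t=\p x-\p c\in k[[t]]$.

Suppose that $\p t$ is not a unit. By \eqref{term}, the ideal $\mathfrak p=R\cap t\,k[[t]]$ of $R$ is then stable under $\p$. It is non--zero: it contains $Q(x)$, where $Q\neq0$ is a polynomial over $\tilde A[x_i]$ with $Q(c)=0$. Choose a non--zero element
$$u=\sum_{j=1}^n b_j\tilde b_j\in\mathfrak p,\qquad b_j\in A,\quad\tilde b_j\in\tilde A,$$
with $n$ minimal. Dividing by $b_1$, we may assume $b_1=1$. Then $\p u\in\mathfrak p$ is a shorter sum, so $\p u=0$. Thus $u\in\tilde A\subset k$, which contradicts $v(u)>0$. The claim is proved.

Write $o(1)$ for any element of positive order. By \eqref{term},
\begin{equation}\label{log}
\frac{\Delta u}{u}=\frac{v(u)\,\Delta t+o(1)}{t}\qquad(u\neq0).
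\end{equation}
So $v(\Delta u)=v(u)-1$ if $v(u)\neq0$, and $v(\Delta u)>-1$ if $v(u)=0$. In particular, \emph{no derivative has order $-1$}.

\smallskip
\emph{Step 3: the expansion of $y$.} We have $v(Uy)=v(\p q)<-1$ and $v(U)\ge0$, so $v(y)<0$. Hence $v(q)=-1$ and $v(Uy)=-2$. The element $p=\p(Uy)/(Uy)$ therefore has order $-1$. Equation \eqref{le} reads $\tp p=Uy-U^{-2}$, and it implies
$$\tp\big(\p p-\tfrac12p^2\big)=pU^{-2}+2U^{-3}.$$
If $v(U)=0$, the right hand side has order $-1$, which is impossible. Since $\p U=1$, we conclude that $v(U)=1$ and $v(y)=-3$.

Comparing \eqref{log} for $u$ and for $U$ gives
\begin{equation}\label{logU}
\Delta u/u=(v(u)+o(1))/U .
\end{equation}
Thus $q=(-3+o(1))/U$ and $Uy=\p q=(3+o(1))/U^2$. So $y=3(1+u)U^{-3}$ with $u=o(1)$, and \eqref{le} becomes
$$\p\Big(\frac{\tp u}{1+u}\Big)=\frac{3u}{U^2}.$$
Suppose that $u\neq0$, and let $m=v(u)>0$. Applying \eqref{logU} twice, we find that the left hand side is $(m(m-1)+o(1))\,u/U^2$. But $m(m-1)=3$ has no rational root. Hence $u=0$.
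\end{proof}

\section{The Two Monge--Amp\`ere Foliations}

The aim of this section is the following local splitting theorem.

\begin{theorem}\label{split}
Let $N$ be a K\"ahler--Einstein surface with Einstein constant $\lambda>0$, not necessarily complete. Suppose that its K\"ahler form is the sum of two closed real $(1,1)$--forms $\sigma_1,\sigma_2$ with $\sigma_1^2=\sigma_2^2=0$. Then $N$ is locally a product of two Riemann surfaces of curvature $\lambda$, with area forms $\sigma_1$ and $\sigma_2$.
\end{theorem}

The hypothesis says exactly that $\sigma_1-\sigma_2$ is the fundamental form of an almost K\"ahler structure of opposite orientation. This form is closed and anti--self--dual, hence harmonic. The Einstein metric is real analytic in holomorphic coordinates, so $\sigma_1$ and $\sigma_2$ are real analytic too. They are semi--positive of rank one.

We fix a point and holomorphic coordinates $(z,w)$ around it. Let $\cM$ be the field of fractions of the ring of germs of complex--valued real analytic functions at this point. By an \emph{extension} of $\cM$ we mean a field $\cK\supseteq\cM$ together with commuting extensions of the coordinate derivations $\p_z,\p_w,\p_{\bar z},\p_{\bar w}$.

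We first consider one of the two forms, call it $\sigma$, and assume that $\p_w$ is not in its kernel. Then
$$\sigma=i\p\bar\p\varphi=i\rho\,(dw-\e\,dz)\wedge(d\bar w-\bar\e\,d\bar z),\qquad\rho=\varphi_{w\bar w}>0,$$
for a real potential $\varphi$. We put
$$D=\p_z+\e\,\p_w,\qquad a=\p_{\bar w}\e,\qquad h=e^{\lambda\varphi}\rho .$$
The fields $D,\bar D$ span the kernel of $\sigma$, which defines a foliation by complex curves. The function $a$ is its twist. Parts (1) and (2) below are classical facts about such Monge--Amp\`ere foliations, cf.\ \cite{BK,BB}.

\begin{lemma}\label{MA}
\begin{enumerate}
\item $[D,\bar D]=0$, $\bar D\e=0$ and $D\bar D\varphi=0$. In particular, the foliation is holomorphic if and only if $a=0$.
\item There is an analytic germ $\tau$ with $\bar D\tau=0$ and $U:=\tau+\bar\tau>0$ such that
$$D\bar D\log\rho=-D\bar D\log U=|D\tau|^2/U^2=|a|^2.$$
\item $\p_{\bar w}(Dh/h)+\p_wa=\lambda\,a\,\p_w\varphi$.
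\end{enumerate}
\end{lemma}

\begin{proof}
By the Darboux theorem, $\sigma=d\mu\wedge d\eta$ with $\mu,\eta$ real and analytic. Then $(z,\bar z,\mu,\eta)$ is a coordinate system, with coordinate fields $D,\bar D,\p_\mu,\p_\eta$. So $D$ and $\bar D$ commute, and $\bar D\e=\bar DDw=D\bar Dw=0$. Consequently $D\bar Du=(\p\bar\p u)(D,\bar D)$ for every function $u$, and (1) follows.

Since $dw-\e\,dz=w_\mu d\mu+w_\eta d\eta$, we have
\begin{equation}\label{rho}
1/\rho=i(w_\mu\bar w_\eta-w_\eta\bar w_\mu)=|w_\eta|^2(\tau+\bar\tau),\qquad\tau:=i\,w_\mu/w_\eta .
\end{equation}
The functions $w_\mu,w_\eta$ are killed by $\bar D$, which gives the first two equalities of (2). The closedness of $\sigma$ gives $D\log\rho=-\p_w\e$. Differentiating $\bar D\e=0$ with respect to $w$ gives $\bar D\p_w\e=-|a|^2$. This proves (2).

Finally, $Dh/h=\lambda D\varphi-\p_w\e$. Also $\p_{\bar w}D\varphi=a\,\p_w\varphi$, because $\varphi_{z\bar w}=-\e\rho$. This proves (3).
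\end{proof}

For an extension $\cK$, let $L(\cK)$ be the subfield generated by the kernels of $D$ and $\bar D$ in $\cK$.

\begin{lemma}\label{stable}
The field $L(\cK)$ contains $z,w,\bar z,\bar w,\e,\bar\e,h$ and is stable under the coordinate derivations. It is also stable under every derivation $\delta$ of $\cK$ which commutes with them and kills $z,w,\bar z,\bar w$.
\end{lemma}

\begin{proof}
The functions $z,w,\e$ are killed by $\bar D$, and their conjugates by $D$. By \eqref{rho}, $\rho\in L(\cK)$. Since $D\bar D\varphi=0$, we have $\varphi=F+\bar F$ with $\bar DF=0$. Hence $h=e^{\lambda F}e^{\lambda\bar F}\rho\in L(\cK)$.

The derivations $D,\bar D,\p_\mu,\p_\eta$ commute on $\cK$, so they preserve $L(\cK)$. The Jacobian matrix of $(z,w,\bar z,\bar w)$ with respect to them has entries in $L(\cK)$. Inverting it, we see that the coordinate derivations preserve $L(\cK)$.

Now put $\delta'=\delta-(\delta\mu)\p_\mu-(\delta\eta)\p_\eta$. The commutators $[\delta',D]$ and $[\delta',\bar D]$ are $\cK$--linear combinations of the coordinate derivations. They kill $z,\bar z,\mu,\eta$, so they vanish. Hence $\delta'$ preserves $L(\cK)$. The equations
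$$w_\mu\,\delta\mu+w_\eta\,\delta\eta=-\delta'w,\qquad
\bar w_\mu\,\delta\mu+\bar w_\eta\,\delta\eta=-\delta'\bar w$$
and \eqref{rho} then give $\delta\mu,\delta\eta\in L(\cK)$. So $\delta$ preserves $L(\cK)$.
\end{proof}

We return to the pair $\sigma_1,\sigma_2$, and attach the index $j$ to the objects built from $\sigma_j$. Choose the coordinates so that $\p_w$ lies in neither kernel. After adding a pluriharmonic function to $\varphi_1$, the Einstein equation becomes
\begin{equation}\label{KE0}
\rho_1\rho_2\,|\e_1-\e_2|^2=e^{-\lambda(\varphi_1+\varphi_2)},
\end{equation}
or equivalently
\begin{equation}\label{KE}
h_1h_2\,(\e_1-\e_2)(\bar\e_1-\bar\e_2)=1 .
\end{equation}

\begin{lemma}\label{trans}
Suppose that $a_1$ and $a_2$ are non--zero elements of $\cM$. Let $\{j,l\}=\{1,2\}$ and let $\cK$ be any extension. Then $\e_l$ and $\bar\e_l$ are not both algebraic over $L_j(\cK)$.
\end{lemma}

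\begin{proof}
Suppose that both lie in the algebraic closure $E$ of $L_j(\cK)$ in $\cK$. By Lemma \ref{stable}, $E$ is stable under the coordinate derivations. It contains $h_l$ by \eqref{KE}. Since $a_l\neq0$, it contains $\p_w\varphi_l$ by Lemma \ref{MA}(3). So it contains $\rho_l$, and also the positive function
$$f:=\rho_l\,|\e_1-\e_2|^2=D_j\bar D_j\varphi_l .$$

We now omit the index $j$ from $D,a,\tau,U$. Applying $D\bar D\log$ to \eqref{KE0} and using Lemma \ref{MA}, we get
$$D\bar D\log f=-\lambda f-|a|^2 .$$
By Lemma \ref{MA}(2), $D\tau\neq0$. The element
$$y:=-\frac{\lambda f}{U\,|D\tau|^2}\in E$$
satisfies $D(\bar Dy/y)=-\lambda f=|D\tau|^2\,Uy$. This is equation \eqref{le} for the commuting derivations $(D\tau)^{-1}D$ and $(\bar D\bar\tau)^{-1}\bar D$ of $\cK$. Proposition \ref{liou} gives $y=3U^{-3}$, that is,
$$\lambda f=-3|a|^2 .$$
This is an identity between analytic germs, and it contradicts $\lambda f>0$.
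\end{proof}

\begin{prop}\label{one}
At least one of the two foliations is holomorphic.
\end{prop}

\begin{proof}
Suppose that $a_1\neq0$ and $a_2\neq0$ in $\cM$. The field $L_1(\cM)$ is stable under complex conjugation. So by Lemma \ref{trans}, both $\e_2$ and $\bar\e_2$ are transcendental over it. For each of them there is a derivation of $\cM$ over $L_1(\cM)$ which does not kill it. A suitable linear combination $\delta_0$ of these two derivations satisfies $\delta_0\e_2\neq0$ and $\delta_0\bar\e_2\neq0$.

The derivation $\delta_0$ need not commute with the coordinate derivations. We correct this by a Taylor expansion, a device from Umemura's differential Galois theory \cite{Ume}. Let $\p^\alpha$ denote the iterated coordinate derivations, and define
$$\iota:\cM\to\cM[[X_1,\dots,X_4,T]],\qquad
\iota(u)=\sum_{\alpha,n}\delta_0^n(\p^\alpha u)\,\frac{X^\alpha T^n}{\alpha!\,n!}.$$
By the Leibniz rule, $\iota$ is a ring homomorphism. It intertwines the coordinate derivations with the $\p/\p X_i$. Identifying $\cM$ with $\iota(\cM)$, we may thus regard the fraction field $\cK$ of the target as an extension of $\cM$.

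The derivation $\delta=\p/\p T$ commutes with the $\p/\p X_i$. It kills $L_1(\cM)$, because this field is stable under the $\p^\alpha$. Looking at constant terms, we see that $\delta\e_2\neq0$ and $\delta\bar\e_2\neq0$. By Lemma \ref{stable}, $\delta$ preserves $L_2(\cK)$. In particular, $L_2(\cK)$ contains
$$b=\frac{\delta h_2}{h_2},\qquad c=\frac{\delta^2\e_2}{\delta\e_2},\qquad c'=\frac{\delta^2\bar\e_2}{\delta\bar\e_2}.$$

Consider the non--zero elements
$$x=\frac{\delta\e_2}{\e_1-\e_2},\qquad x'=\frac{\delta\bar\e_2}{\bar\e_1-\bar\e_2}.$$
Since $\delta$ kills $h_1,\e_1,\bar\e_1$, the logarithmic derivative of \eqref{KE} is $x+x'=b$. Moreover $\delta x=x^2+cx$ and $\delta x'=x'^2+c'x'$. Applying $\delta$ once more, we obtain
$$x^2+(b-x)^2+cx+c'(b-x)=\delta b .$$
This is a quadratic equation for $x$ over $L_2(\cK)$, with leading coefficient $2$. Hence $x$ and $x'$ are algebraic over $L_2(\cK)$, and so are $\e_1$ and $\bar\e_1$. This contradicts Lemma \ref{trans}.
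\end{proof}

\begin{proof}[\textup{\textsc{Proof of Theorem \ref{split}}}]
By Proposition \ref{one}, we may assume that the kernel of $\sigma_2$ is holomorphic. Choose new coordinates in which it is spanned by $\p_w$. Then $\sigma_2=ir\,dz\wedge d\bar z$, where $r$ depends only on $z,\bar z$. We can take $\varphi_2$ with the same property.

Lemma \ref{MA} applies to $\sigma_1$ in these coordinates. For a suitable $\varphi_1$, the Einstein equation reads $h_1=e^{-\lambda\varphi_2}/r$. So $h_1$ depends only on $z,\bar z$, and the same is true of $|a_1|^2=D_1\bar D_1\log h_1$. Lemma \ref{MA}(3) becomes $\p_wa_1=\lambda a_1\p_w\varphi_1$. Wherever $a_1\neq0$ we would get
$$0=\p_w\p_{\bar w}\log|a_1|^2=2\lambda\rho_1,$$
which is absurd. Hence $a_1=0$, and both foliations are holomorphic.

In holomorphic coordinates adapted to both foliations, each closed form $\sigma_j$ is pulled back from one coordinate axis. So the metric is a product, and each factor has curvature $\lambda$.
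\end{proof}

\section{Proof of Theorem \ref{main}}

By Proposition \ref{red} and Theorem \ref{split}, $N$ is locally a product of two Riemann surfaces of curvature $6\sqrt3$. On these factors there are $(1,0)$--forms $\alpha_j$ and real $1$--forms $\kappa_j$ such that
\begin{equation}\label{MC}
\sigma_j=\tfrac i2\,\alpha_j\wedge\bar\alpha_j,\qquad d\alpha_j=i\kappa_j\wedge\alpha_j,\qquad d\kappa_j=6\sqrt3\,\sigma_j .
\end{equation}
Pull them back to $M$. Equations \eqref{MC} are preserved if we replace $(\alpha_j,\kappa_j)$ by $(e^{iu_j}\alpha_j,\kappa_j+du_j)$, for real functions $u_j$ on $M$.

By \eqref{Psi}, we can use this freedom to arrange that $\Psi=2\sqrt3\,\alpha_1\wedge\alpha_2$. Differentiating gives $(\kappa_1+\kappa_2+2\sqrt3\,\theta)\wedge\Psi=0$. The first factor is real, so it vanishes. Next, $\kappa_1-\kappa_2-6\zeta$ is closed, so locally a further change with $u_2=-u_1$ makes it vanish. We now have
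\begin{gather*}
\zeta=\tfrac16(\kappa_1-\kappa_2),\qquad\theta=-\tfrac1{2\sqrt3}(\kappa_1+\kappa_2),\qquad\omega_1=\operatorname{Im}(\alpha_1\wedge\alpha_2),\\
\omega_2=\sigma_1+\sigma_2,\qquad
\omega_3=\tfrac1{\sqrt3}\big(2\operatorname{Re}(\alpha_1\wedge\alpha_2)-\sigma_1+\sigma_2\big).
\end{gather*}

The six forms $\kappa_j,\operatorname{Re}\alpha_j,\operatorname{Im}\alpha_j$ are a coframe on $M$. By \eqref{MC}, they satisfy the Maurer--Cartan equations of $\SU(2)\times\SU(2)$ with fixed structure constants. Any two such coframes are locally equivalent. By \eqref{dec}, the tensors $\omega,\psi^\pm,\zeta$ have universal constant coefficients in this coframe, and they determine $g,J,\xi$. Consequently, any two quadruples $(M,g,J,\xi)$ as in the theorem are locally isomorphic.

One such quadruple is given by $\SU(2)^3/\Delta\SU(2)$ and a suitably scaled Killing field coming from the third factor. Indeed, this field is invariant under the transitive action of the first two factors, so its length is constant. This proves the theorem. \qed

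\section{Further Consequences}

Theorem \ref{main} contains the theorem of \cite{MNS}, because local isometries between complete simply connected analytic manifolds extend globally. It also shows that the Ansatz of \cite[Section 7]{MNS} yields only locally homogeneous metrics.

By \cite[Corollary 1]{ADM}, a K\"ahler surface with two distinct positive constant Ricci eigenvalues satisfies the hypothesis of Theorem \ref{split} after one eigenspace is rescaled by a constant. For surfaces with positive eigenvalues, compactness can therefore be dropped from \cite[Theorem 1]{ADM}.

\begin{cor}
A K\"ahler surface whose Ricci tensor has two distinct positive constant eigenvalues is locally a product of two round spheres.
\end{cor}

This fails if one eigenvalue is allowed to vanish, see \cite[Section 1]{ADM} and \cite{AAD}.

We finish with arbitrary dimension. For this we use the following results, none of which was needed above.

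\begin{enumerate}
\item[(a)] A strict NK manifold is locally a product of strict NK $6$--manifolds, twistor spaces of positive quaternion--K\"ahler manifolds, and $3$--symmetric spaces. This is Nagy's theorem \cite{Nagy}. It is stated there for complete manifolds, and we use the local form given in \cite[Section 1]{MN}.
\item[(b)] The $3$--symmetric factors can be taken to be compact, simply connected, irreducible spaces $G/H$ with a normal metric. Those with $\operatorname{rk}H<\operatorname{rk}G$ are $K^3/\Delta K$ with $K$ compact simple, $\mathrm{Spin}(8)/G_2$ and $\mathrm{Spin}(8)/(\SU(3)/\mathbb Z_3)$, see \cite{WG,GM}.
\item[(c)] Let $G/H$ be a compact, locally irreducible, naturally reductive space, other than a sphere or a real projective space. Then every Killing field is the sum of an element of $\mathfrak g$ and a $G$--invariant field \cite[Theorem 3.1]{OR}.
\item[(d)] Let $G$ be compact simple and $0<\dim H<\dim G$. If a non--zero element of $\mathfrak g$ has constant length for a normal metric on $G/H$, then the universal cover is an odd--dimensional round sphere or the symmetric space $\SU(2n)/\mathrm{Sp}(n)$ \cite[Theorem 1.1]{XW}.
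\end{enumerate}

\begin{theorem}
A strict nearly K\"ahler manifold of any dimension has a unit Killing vector field near a point if and only if, near that point, it has a Riemannian factor isometric to an open subset of a nearly K\"ahler space $K^3/\Delta K$, with $K$ compact simple.
\end{theorem}

\begin{proof}
On $K^3/\Delta K$, the Killing fields coming from one factor have constant length, as in Section 6.

Conversely, the factors in (a) have positive Ricci curvature, so there is no flat factor. A Killing field is therefore a sum of Killing fields of the factors. If its length is constant, so is the length of each summand. It is thus enough to consider a unit Killing field $\xi$ on a single factor. Dimension $6$ is covered by Theorem \ref{main}.

Consider a twistor space of dimension $4n+2\geq10$. Its NK metric is obtained from the K\"ahler--Einstein metric by multiplying the fibre metric by $t=\frac12$. The Ricci tensor is scalar on the vertical and on the horizontal distribution. The two scalars agree only for $t=1$ and $t=\frac1{n+1}$, see \cite[Chapters 9 and 14]{Besse}. So $\xi$ preserves both distributions. Its horizontal part is then projectable, and has constant length along the fibres. Its vertical part restricts to a Killing field of constant length on each fibre. The fibres are totally geodesic pieces of round $2$--spheres, so this part vanishes. Thus $\xi$ is tangent to the horizontal distribution and preserves it. This is impossible, since that distribution is a complex contact structure.

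Finally, on a $3$--symmetric factor $G/H$ the field $\xi$ extends globally \cite{Nom}, and it has unit length by analyticity. So the Euler characteristic vanishes and $\operatorname{rk}H<\operatorname{rk}G$. The two quotients of $\mathrm{Spin}(8)$ in (b) have no invariant vector fields, so by (c) their Killing algebra is $\mathfrak{so}(8)$. As they have even dimension, (d) excludes them. Only $K^3/\Delta K$ remains.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAD} V. Apostolov, J. Armstrong, T. Dr\u aghici, \emph{Local models and integrability of certain almost K\"ahler 4--manifolds}, Math. Ann. 323 (2002), 633--666.

\bibitem{ADM} V. Apostolov, T. Dr\u aghici, A. Moroianu, \emph{A splitting theorem for K\"ahler manifolds whose Ricci tensors have constant eigenvalues}, Internat. J. Math. 12 (2001), 769--789.

\bibitem{Arm} J. Armstrong, \emph{An ansatz for almost--K\"ahler, Einstein 4--manifolds}, J. Reine Angew. Math. 542 (2002), 53--84.

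\bibitem{Bar} C. B\"ar, \emph{Real Killing spinors and holonomy}, Comm. Math. Phys. 154 (1993), 509--521.

\bibitem{BB} E. Bedford, D. Burns, \emph{Holomorphic mapping of annuli in $\mathbb C^n$ and the associated extremal function}, Ann. Scuola Norm. Sup. Pisa 6 (1979), 381--414.

\bibitem{BK} E. Bedford, M. Kalka, \emph{Foliations and complex Monge--Amp\`ere equations}, Comm. Pure Appl. Math. 30 (1977), 543--571.

\bibitem{Besse} A. Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem{But} J.-B. Butruille, \emph{Classification des vari\'et\'es approximativement k\"ahleriennes homog\`enes}, Ann. Global Anal. Geom. 27 (2005), 201--225.

\bibitem{DN} A. J. Di Scala, P.-A. Nagy, \emph{On the uniqueness of almost--K\"ahler structures}, arXiv:1001.4292.

\bibitem{FH} L. Foscolo, M. Haskins, \emph{New $G_2$--holonomy cones and exotic nearly K\"ahler structures on $S^6$ and $S^3\times S^3$}, Ann. of Math. 185 (2017), 59--130.

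\bibitem{GM} J. C. Gonz\'alez D\'avila, F. Mart\'in Cabrera, \emph{Homogeneous nearly K\"ahler manifolds}, arXiv:1006.2636.

\bibitem{Gray} A. Gray, \emph{The structure of nearly K\"ahler manifolds}, Math. Ann. 223 (1976), 233--248.

\bibitem{MN} A. Moroianu, P.-A. Nagy, \emph{Toric nearly K\"ahler manifolds}, Ann. Global Anal. Geom. 55 (2019), 703--717.

\bibitem{MNS} A. Moroianu, P.-A. Nagy, U. Semmelmann, \emph{Unit Killing vector fields on nearly K\"ahler manifolds}, Internat. J. Math. 16 (2005), 281--301.

\bibitem{Nagy} P.-A. Nagy, \emph{Nearly K\"ahler geometry and Riemannian foliations}, Asian J. Math. 6 (2002), 481--504.

\bibitem{Nom} K. Nomizu, \emph{On local and global existence of Killing vector fields}, Ann. of Math. 72 (1960), 105--120.

\bibitem{NP} P. Nurowski, M. Przanowski, \emph{A four--dimensional example of a Ricci flat metric admitting almost--K\"ahler non--K\"ahler structure}, Classical Quantum Gravity 16 (1999), L9--L13.

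\bibitem{OR} C. Olmos, S. Reggiani, \emph{A note on the uniqueness of the canonical connection of a naturally reductive space}, arXiv:1210.8374.

\bibitem{Sek} K. Sekigawa, \emph{On some compact Einstein almost K\"ahler manifolds}, J. Math. Soc. Japan 39 (1987), 677--684.

\bibitem{Ume} H. Umemura, \emph{Differential Galois theory of infinite dimension}, Nagoya Math. J. 144 (1996), 59--135.

\bibitem{WTC} J. Weiss, M. Tabor, G. Carnevale, \emph{The Painlev\'e property for partial differential equations}, J. Math. Phys. 24 (1983), 522--526.

\bibitem{WG} J. A. Wolf, A. Gray, \emph{Homogeneous spaces defined by Lie group automorphisms I, II}, J. Differential Geom. 2 (1968), 77--159.

\bibitem{XW} M. Xu, J. A. Wolf, \emph{Killing vector fields of constant length on Riemannian normal homogeneous spaces}, arXiv:1412.3177.

\bibitem{Glue} \emph{A gluing construction for nearly K\"ahler and nearly parallel $G_2$--structures}, arXiv:2612.29430.

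\end{thebibliography}

\end{document}
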